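\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rem}[1]{\medskip\noindent{\bf Remark.} ({\sc #1.})}
\numberwithin{equation}{section}

\begin{document}

\title{Direction-dependent mean estimation\\ without variance estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Lugosi and Mendelson: under a
moment-equivalence condition, the mean $\mu$ of a random vector can be
estimated from $N$ independent observations so that, with probability at
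least $1-\delta$, for all unit vectors $u$,
\[
\inr{\wh\mu_N-\mu,u}\le \frac{C}{\sqrt N}\bigg(\sigma(u)\sqrt{\log(1/\delta)}
+\Big(\sum_{i\ge\log(1/\delta)}\lambda_i\Big)^{1/2}\bigg)~.
\]
Here $\sigma^2(u)$ is the variance in direction $u$ and
$\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues of the covariance
matrix. Equivalence of the $L_1$ and $L_2$ norms of the marginals suffices.

The estimator is the min-max median-of-means with the median replaced by an
upper quantile. No variance is estimated, and the proof uses only
symmetrization, contraction, and the bounded differences inequality.
\end{abstract}

\section{Introduction}

How accurately can one estimate the mean of a heavy-tailed random vector?
The question has a large literature, surveyed by Lugosi and Mendelson
\cite{LuMe19}. This article concerns the form of it in which the accuracy is
allowed to vary with the direction.

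Let $X,X_1,\ldots,X_N$ be i.i.d.\ random vectors in $\R^d$ with mean $\mu$
and covariance matrix $\Sigma$, both unknown. Write
$\lambda_1\ge\cdots\ge\lambda_d\ge0$ for the eigenvalues of $\Sigma$, and set
$\sigma^2(u)=\inr{\Sigma u,u}$ for $u$ in the Euclidean unit sphere
$S^{d-1}$. An estimator is a measurable function $\wh\mu_N$ of the sample. It
may depend on a confidence parameter $\delta$.

For $d=1$, the median of about $\log(1/\delta)$ block means has error
$O(\sigma\sqrt{\log(1/\delta)/N})$ with probability $1-\delta$. For general
$d$, Lugosi and Mendelson \cite{LuMe16} constructed an estimator whose
Euclidean error is of order
\[
\sqrt{\frac{\lambda_1\log(1/\delta)}{N}}+\sqrt{\frac{\Tr(\Sigma)}{N}}~.
\]
The first of these terms charges every direction for the largest variance.
In \cite{LuMe24} the same authors proved that, under a moment assumption,
each direction need only be charged for its own.

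\begin{tcolorbox}
\begin{theorem}[Lugosi and Mendelson \cite{LuMe24}]\label{thm:main}
Let $q>2$ and $\kappa\ge1$. There are constants $c',C>0$, depending only on
$q$ and $\kappa$, such that for each $\delta\in[e^{-c'N},1)$ some estimator
$\wh\mu_N$ has the following property. If
\begin{equation}\label{eq:LqL2}
\left(\E|\inr{X-\mu,u}|^q\right)^{1/q}\le\kappa\,\sigma(u)
\qquad\text{for all }u\in S^{d-1},
\end{equation}
then, with probability at least $1-\delta$, for all $u\in S^{d-1}$,
\begin{equation}\label{eq:main}
\inr{\wh\mu_N-\mu,u}\le C\left(\sqrt{\frac{\sigma^2(u)\log(1/\delta)}{N}}
+\sqrt{\frac{\sum_{i\ge\log(1/\delta)}\lambda_i}{N}}\right)~.
\end{equation}
\end{theorem}
\end{tcolorbox}

In \cite{LuMe24} the sum runs over $i\ge c\log(1/\delta)$ for some
$c=c(\kappa,q)>0$. We prove the theorem with $c=1$, as stated. Any larger $c$
follows, with adjusted constants, on replacing $\delta$ by $\delta^c$.

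The argument of \cite{LuMe24}, the only earlier proof that we know of,
intersects confidence slabs, one for each direction. The center of a slab is
a trimmed mean, and its width comes from a second estimator, which
approximates $\sigma(u)$ using a separate part of the sample. Both estimators
are analyzed by tail integration from a uniform, multiscale bound on ratios
of empirical to true probabilities. Proving and applying that bound takes
{\sc vc} theory, nets, Sudakov's inequality, Talagrand's concentration
inequality, and anti-concentration and Berry--Esseen estimates for sums. An
estimate of scale also enters the related work of Depersin and Lecu\'e
\cite{DeLe21} and Chen and Cherapanamjeri \cite{ChCh23} on the Mahalanobis
norm, and of Abdalla and Mendelson \cite{AbMe24} on covariance estimation.

Our proof needs none of these ingredients. It rests on the observation that
the center and the width of a slab are not needed separately: the upper edge
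is enough, and a single order statistic provides it. Let $Y_1,\ldots,Y_n$ be
block means, let $Q(u)$ be a high quantile of
$\inr{Y_1,u},\ldots,\inr{Y_n,u}$, and let $\wh\mu_N$ minimize
\begin{equation}\label{eq:F}
F(v)=\max_{u\in S^{d-1}}\big(\inr{v,u}-Q(u)\big)~.
\end{equation}
Since $\inr{\wh\mu_N,u}-Q(u)\le F(\wh\mu_N)\le F(\mu)$, we have, for every
$u\in S^{d-1}$,
\begin{equation}\label{eq:key}
\inr{\wh\mu_N-\mu,u}\le\big(Q(u)-\inr{\mu,u}\big)+F(\mu)~.
\end{equation}
Thus an overestimate of $\inr{\mu,u}$ by $Q(u)$ is paid for in the direction
$u$ only, whereas the worst underestimate, $F(\mu)$, is paid for in all
directions. A median errs on both sides, which is how $\lambda_1$ enters its
error bound. A high quantile is biased upwards by a multiple of the standard
deviation, and this bias cancels the part of the downward fluctuation that is
proportional to $\sigma(u)$. What is left of $F(\mu)$ involves only the tail
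of the spectrum.

To produce the bias, it is enough to assume that, for some $L\ge1$,
\begin{equation}\label{eq:L2L1}
\sigma(u)\le L\,\E|\inr{X-\mu,u}|\qquad\text{for all }u\in S^{d-1}.
\end{equation}
This condition follows from \eqref{eq:LqL2} and involves no moment beyond
the second.

\rem{earlier ideas}
With the median in place of $Q$, minimizing \eqref{eq:F} is a known form of
the estimator of \cite{LuMe16}; see Hopkins \cite{Hop20}, who attributes this
reading to J.~Li. In Hopkins's terms, $F(v)<\rho$ says that $v$ is
$(\rho,p)$-central, a relaxation of having Tukey depth at least $1-p$. He
takes $p=1/3$, while here $p$ is close to $1$. In one dimension, extreme block
estimates serve as confidence bounds that require no variance estimate in
Kuchibhotla, Balakrishnan, and Wasserman \cite{KuBaWa24} and in Cassel, Levy,
and Mansour \cite{CaLeMa25}. Our two lemmas use standard methods. The first
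is a Paley--Zygmund argument. The second follows the small-ball method of
Koltchinskii and Mendelson \cite{KoMe15} and Mendelson \cite{Men15}, with
complexity measured by the effective dimension of ridge regression (Zhang
\cite{Zha05}). An equivalent quantity appears in \cite{LuMe24}, as does the
fact that a block mean falls on either side of its expectation with constant
probability. What we believe to be new is the use of an upper quantile in
\eqref{eq:key} to obtain direction-dependent accuracy.

\rem{the assumption}
Some condition beyond the existence of $\Sigma$ is unavoidable. For
$\log(1/\delta)>d$, \eqref{eq:main} bounds the Mahalanobis error by
$C\sqrt{\log(1/\delta)/N}$. Chen and Cherapanamjeri \cite{ChCh23} show that,
over all distributions with a covariance matrix, every estimator loses a
further factor of order $\sqrt{d/\log d}$ once $N\gtrsim d\log(1/\delta)$.

\medskip
Section \ref{sec:block} treats one block mean in one direction. Section
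\ref{sec:uniform} passes from probabilities to empirical frequencies in all
directions at once. Section \ref{sec:estimator} fixes the parameters of the
estimator and proves Theorem \ref{thm:main}. Throughout,
$\eps_1,\eps_2,\ldots$ are independent uniform signs, independent of all
other variables, and an empty sum is zero. Neither a density nor
invertibility of $\Sigma$ is assumed.

\section{Norm equivalence and the upper tail of a block mean}
\label{sec:block}

We begin with the source of the bias. Whatever the size of a block, its mean
has a fixed chance of exceeding its expectation by a fixed fraction of its
standard deviation.

\begin{lemma}\label{lem:block}
Let $\xi_1,\ldots,\xi_m$ be i.i.d.\ centered random variables with variance
$\sigma^2$, and suppose that $\sigma\le L\,\E|\xi_1|$ with $L\ge1$. Put
$W=m^{-1/2}\sum_{i=1}^m\xi_i$ and $\alpha=1/(16L)$. Then
\[
\PROB\{W\ge\alpha\sigma\}\ge\alpha^2~.
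\]
\end{lemma}

\begin{proof}
We may assume that $\sigma>0$. Given the signs, $\sum_i\eps_i\xi_i$ is a
difference of two partial sums of the $\xi_i$. By Jensen's inequality, each of
them has $L_1$ norm at most $\E|\sum_i\xi_i|$. Using Jensen's inequality once
more,
\[
2\,\E\Big|\sum_i\xi_i\Big|\ \ge\ \E\Big|\sum_i\eps_i\xi_i\Big|
\ =\ \E\Big|\sum_i\eps_i|\xi_i|\Big|
\ \ge\ \E|\xi_1|\cdot\E\Big|\sum_i\eps_i\Big|~.
\]
For $S=\sum_i\eps_i$, H\"older's inequality gives
$\E|S|\ge(\E S^2)^{3/2}(\E S^4)^{-1/2}\ge\sqrt{m/3}$. Hence
$\E|W|\ge\sigma/(4L)=4\alpha\sigma$. As $W$ is centered, the Cauchy--Schwarz
inequality yields
\[
2\alpha\sigma\le\tfrac12\E|W|=\E W_+
\le\alpha\sigma+\E\big[W\IND_{\{W\ge\alpha\sigma\}}\big]
\le\alpha\sigma+\sigma\sqrt{\PROB\{W\ge\alpha\sigma\}}~.\qedhere
\]
\end{proof}

\section{Uniform deviations of empirical tail probabilities}
\label{sec:uniform}

In this section $Z,Z_1,\ldots,Z_n$ are i.i.d.\ centered random vectors with
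covariance matrix $\Sigma$, and
$\PROB_n\{Z\in B\}=n^{-1}\sum_{j=1}^n\IND_{\{Z_j\in B\}}$. No norm
equivalence is required. We use three textbook inequalities; see Boucheron,
Lugosi, and Massart \cite[Chapters 6 and 11]{BoLuMa13}.

\begin{description}
\item{(a)} \emph{Symmetrization.} For a countable, uniformly bounded family of
measurable functions $f$,
\[
\E\sup_f\Big(\E f(Z)-\frac1n\sum_{j=1}^n f(Z_j)\Big)
\le\frac2n\,\E\sup_f\sum_{j=1}^n\eps_jf(Z_j)~.
\]
\item{(b)} \emph{Contraction.} If $T\subset\R^n$ is bounded and
$\phi:\R\to\R$ is $1$-Lipschitz, then
$\E\sup_{x\in T}\sum_j\eps_j\phi(x_j)\le\E\sup_{x\in T}\sum_j\eps_jx_j$.
(The usual normalization $\phi(0)=0$ is immaterial because $\E\eps_j=0$.)
\item{(c)} \emph{Bounded differences.} If $D=D(Z_1,\ldots,Z_n)$ changes by at
most $1/n$ when one argument is changed, then
$\PROB\{D>\E D+x\}\le e^{-2nx^2}$ for $x>0$.
\end{description}

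\begin{lemma}\label{lem:uniform}
Let $k\ge1$ be an integer, let $r>0$ satisfy $kr^2\ge\sum_{i>k}\lambda_i$,
and fix a real $t\ne0$. With probability at least $1-e^{-2k}$, for all
$u\in S^{d-1}$,
\begin{multline*}
\PROB_n\big\{\inr{Z,u}\ge t\sigma(u)-|t|(\sigma(u)+r)\big\}\\
\ge\ \PROB\big\{\inr{Z,u}\ge t\sigma(u)\big\}
-3\Big(1+\frac1{|t|}\Big)\sqrt{\frac kn}~.
\end{multline*}
\end{lemma}

\begin{proof}
Let $\phi(x)=\min\{1,(1+x)_+\}$ and define
\[
h_u(z)=\frac{\inr{z,u}-t\sigma(u)}{|t|(\sigma(u)+r)}~,\qquad
D=\sup_{u\in S^{d-1}}\Big(\E\phi(h_u(Z))-\frac1n\sum_{j=1}^n\phi(h_u(Z_j))\Big)~.
\]
By continuity in $u$, the supremum may be restricted to a countable dense
set. Since $\IND_{\{x\ge0\}}\le\phi(x)\le\IND_{\{x\ge-1\}}$, we have
\[
\PROB_n\{h_u(Z)\ge-1\}\ge\PROB\{h_u(Z)\ge0\}-D~.
\]
These are the two probabilities in the statement, so it remains to bound $D$.

Put $A=(\Sigma+r^2I)^{1/2}$. For $u\in S^{d-1}$ we have
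$\|Au\|\le\sigma(u)+r$ and $\inr{z,u}=\inr{A^{-1}z,Au}$, and therefore
\[
\sup_{u\in S^{d-1}}\sum_{j=1}^n\eps_jh_u(Z_j)
\le\frac1{|t|}\Big\|\sum_{j=1}^n\eps_jA^{-1}Z_j\Big\|
+\Big|\sum_{j=1}^n\eps_j\Big|~.
\]
Moreover,
\[
\E\Big\|\sum_{j=1}^n\eps_jA^{-1}Z_j\Big\|^2
=n\sum_{i=1}^d\frac{\lambda_i}{\lambda_i+r^2}
\le n\Big(k+\frac1{r^2}\sum_{i>k}\lambda_i\Big)\le2kn~.
\]
Thus, by (a) and (b),
\[
\E D\le\frac2n\,\E\sup_{u\in S^{d-1}}\sum_{j=1}^n\eps_jh_u(Z_j)
\le\frac2n\Big(\frac{\sqrt{2kn}}{|t|}+\sqrt n\Big)
\le\Big(\frac3{|t|}+2\Big)\sqrt{\frac kn}~.
\]
As $0\le\phi\le1$, (c) shows that $D\le\E D+\sqrt{k/n}$ with probability at
least $1-e^{-2k}$.
\end{proof}

\section{The quantile estimator and its accuracy}
\label{sec:estimator}

The estimator takes as input the sample, a number $L\ge1$, and an integer
$k\ge1$. Set
\[
\alpha=\frac1{16L}~,\qquad
n=\Big\lceil\frac{256k}{\alpha^6}\Big\rceil~,\qquad
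s=\Big\lceil\frac{2\alpha^2n}{3}\Big\rceil~,\qquad
m=\Big\lfloor\frac Nn\Big\rfloor~,
\]
and assume that $N\ge n$. For $j=1,\ldots,n$, let
$Y_j=m^{-1}\sum_{i=1}^mX_{(j-1)m+i}$. Let $Q(u)$ be the $s$-th largest of
$\inr{Y_1,u},\ldots,\inr{Y_n,u}$, counted with multiplicity, and let
$\wh\mu_N$ be the minimizer of \eqref{eq:F} of least Euclidean norm. The
routine check that it exists and is measurable is in the Appendix.

\begin{tcolorbox}
\begin{theorem}\label{thm:quantile}
If $X$ has a covariance matrix and satisfies \eqref{eq:L2L1}, then, with
probability at least $1-e^{-k}$, for all $u\in S^{d-1}$,
\[
\inr{\wh\mu_N-\mu,u}\le\frac{128}{\alpha^4}
\left(\sqrt{\frac{\sigma^2(u)\,k}{N}}
+\sqrt{\frac{\sum_{i>k}\lambda_i}{N}}\right)~.
\]
\end{theorem}
\end{tcolorbox}

\begin{proof}
The vectors $Z_j=\sqrt m\,(Y_j-\mu)$ are i.i.d.\ and centered, with
covariance matrix $\Sigma$. Fix $r>0$ with $kr^2\ge\sum_{i>k}\lambda_i$ and
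apply Lemma \ref{lem:uniform} twice, with $t=\alpha$ and with $t=-2/\alpha$.
Both conclusions hold on an event of probability at least
$1-2e^{-2k}\ge1-e^{-k}$, on which we now work. In each case the error term is
at most $(4/\alpha)\sqrt{k/n}\le\alpha^2/4$.

For $t=\alpha$, the two multiples of $\sigma(u)$ in the empirical threshold
cancel. By Lemma \ref{lem:block}, for all $u\in S^{d-1}$,
\begin{equation}\label{eq:lower}
\PROB_n\{\inr{Z,u}\ge-\alpha r\}\ge\alpha^2-\frac{\alpha^2}4
=\frac{3\alpha^2}4~.
\end{equation}
For $t=-2/\alpha$, Chebyshev's inequality gives
$\PROB\{\inr{Z,u}\ge t\sigma(u)\}\ge1-\alpha^2/4$. Replacing $u$ by $-u$ and
taking complements, we get, for all $u\in S^{d-1}$,
\begin{equation}\label{eq:upper}
\PROB_n\Big\{\inr{Z,u}>\frac{4\sigma(u)+2r}{\alpha}\Big\}
\le\frac{\alpha^2}4+\frac{\alpha^2}4=\frac{\alpha^2}2~.
\end{equation}
At least $s$ indices $j$ are counted in \eqref{eq:lower}, and fewer than $s$
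in \eqref{eq:upper}. The $s$-th largest of the $\inr{Z_j,u}$ therefore lies
between the two thresholds:
\[
-\alpha r\le\sqrt m\,\big(Q(u)-\inr{\mu,u}\big)
\le\frac{4\sigma(u)+2r}{\alpha}\qquad\text{for all }u\in S^{d-1}.
\]
The left inequality says that $F(\mu)\le\alpha r/\sqrt m$. Insert this and
the right inequality in \eqref{eq:key}. Since
$m\ge N/(2n)\ge\alpha^6N/(1024k)$, we obtain, for all $u\in S^{d-1}$,
\begin{equation}\label{eq:final}
\inr{\wh\mu_N-\mu,u}\le\frac{4(\sigma(u)+r)}{\alpha\sqrt m}
\le\frac{128}{\alpha^4}\,(\sigma(u)+r)\sqrt{\frac kN}~.
\end{equation}
If $\sum_{i>k}\lambda_i>0$, choose $r^2=k^{-1}\sum_{i>k}\lambda_i$.
Otherwise let $r\downarrow0$: the estimator does not depend on $r$, so the
events on which the final bound in \eqref{eq:final} holds for all $u$ are
nested, and their intersection still has probability at least $1-e^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
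Let $\xi=\inr{X-\mu,u}$. By H\"older's inequality and \eqref{eq:LqL2},
\[
\sigma^2(u)\le(\E|\xi|)^{\frac{q-2}{q-1}}(\E|\xi|^q)^{\frac1{q-1}}
\le(\E|\xi|)^{\frac{q-2}{q-1}}(\kappa\sigma(u))^{\frac q{q-1}}~,
\]
so \eqref{eq:L2L1} holds with $L=\kappa^{q/(q-2)}$. Put $\alpha=1/(16L)$,
$c'=\alpha^6/1024$, and $C=128\sqrt2/\alpha^4$.

If $e^{-c'N}\le\delta\le1/e$, take $k=\lceil\log(1/\delta)\rceil$. Then
$k\le2\log(1/\delta)$ and $n\le512k/\alpha^6\le N$, and Theorem
\ref{thm:quantile} gives \eqref{eq:main}.

If $\delta>1/e$, the sum in \eqref{eq:main} equals $\Tr(\Sigma)$ and we use
the empirical mean. Its mean squared error is $\Tr(\Sigma)/N$. By Markov's
inequality, it is within distance $\sqrt{e\,\Tr(\Sigma)/N}$ of $\mu$ with
probability at least $1-1/e\ge1-\delta$, and \eqref{eq:main} follows.
\end{proof}

\rem{corrupted data}
Theorem \ref{thm:quantile} remains true if an adversary inspects the sample
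and replaces up to $k$ of its points. At most $k<\alpha^2n/12$ block means are
affected, so the count in \eqref{eq:lower} stays at least $s$ and the count in
\eqref{eq:upper} stays below $s$.

\appendix
\section{Appendix: existence and measurability}

The function $F$ in \eqref{eq:F} is convex, being a maximum of affine
functions, and $F(v)\ge\|v\|-\max_j\|Y_j\|$. Its minimizers thus form a
nonempty compact convex set, which has a unique point $\wh\mu_N$ of least
norm. An order statistic is a Lipschitz function of its arguments, so $F$ is
jointly continuous in $v$ and the data. Consequently, for $\eta>0$, the unique
minimizer $v_\eta$ of $F(v)+\eta\|v\|^2$ is a continuous function of the data.
Comparison with $\wh\mu_N$ gives $\|v_\eta\|\le\|\wh\mu_N\|$ and
$F(v_\eta)\le F(\wh\mu_N)+\eta\|\wh\mu_N\|^2$. Hence $v_\eta\to\wh\mu_N$ as
$\eta\downarrow0$, and $\wh\mu_N$ is Borel measurable.

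\end{document}
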